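\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\renewcommand{\theenumi}{\alph{enumi}}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\BB}{\mathbb B}
\newcommand{\HH}{\mathbb H}
\newcommand{\UU}{\mathfrak U^\imath}
\newcommand{\dUU}{\dot{\mathfrak U}^\imath}
\newcommand{\dU}{\dot{\mathbf U}^\imath}
\newcommand{\bj}{\mathbf j}
\newcommand{\bk}{\mathbf k}
\newcommand{\bo}{\mathbf o}
\newcommand{\bv}{\mathbf v}
\newcommand{\vs}{\varsigma}
\newcommand{\hf}{\tfrac12}
\newcommand{\Bub}{\mathsf\Lambda}
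\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\hgt}{ht}

\title[Canonical bases for categorified symmetric pairs]{Canonical bases for categorified quantum symmetric pairs of finite and affine type AIII}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bao, Shan, Wang and Webster matched the self-dual indecomposable $1$-morphisms of their coideal $2$-category for $\mathfrak{sl}_{2r+1}$ with the $\imath$canonical basis. We prove this matching for the $2$-iquantum groups of Brundan, Wang and Webster in all quasi-split types AIII, finite and affine, at every weight. This includes $\mathfrak{sl}_{2r}$ and the $q$-Onsager algebra. The proof is a comparison, in bounded degrees, with singular Soergel bimodules for affine Weyl groups of types B, C and D.
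\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

A categorification theorem for a modified quantum group has two parts. The first identifies the Grothendieck ring of a $2$-category with an integral form. The second identifies the classes of indecomposable $1$-morphisms with the canonical basis. For $\mathfrak{sl}_2$ both parts are due to Lauda \cite{La}, and the second was proved in types ADE by Webster \cite{Web}.

Bao, Shan, Wang and Webster \cite[Theorem A]{BSWW} proved both parts for a coideal subalgebra of $\mathbf U(\mathfrak{sl}_{2r+1})$. They singled out $\mathfrak{sl}_{2r}$ and $\widehat{\mathfrak{sl}}_n$ as important further cases. Brundan, Wang and Webster \cite{BWW} later defined a $2$-category $\UU$ for every quasi-split type with symmetric Cartan matrix, and proved the first part in that generality. They call the resulting basis the \emph{iorthodox basis}. To our knowledge it has been identified with the $\imath$canonical basis of Bao and Wang \cite{BW} in three situations only: type AIII with an even number of nodes \cite{BSWW}, split rank one \cite{BWWnil}, and diagonal finite type \cite{Web}.

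\subsection{Main results}

Let $\tau$ be a reflection of the cyclic quiver with $n\ge2$ vertices, and let $I$ be a $\tau$-stable full subquiver. Write $\dU$ for the associated modified coideal algebra, and $\dUU$ for the idempotent completion of $\UU$. We work in characteristic zero.

\begin{itheorem}[Theorem \ref{thm:main}]\label{thm:A}
The isomorphism $K_0(\dUU)\cong{}_\cA\dU$ of \cite{BWW} takes the classes of self-dual indecomposable $1$-morphisms to the $\imath$canonical basis. Between two such $1$-morphisms there are no nonzero $2$-morphisms of negative degree, and those of degree zero are isomorphisms or zero.
\end{itheorem}

A path with $2r$ vertices gives the theorem of \cite{BSWW}, with a different proof. The new cases include the paths with $2r-1\ge3$ vertices and the three affine families, in which $\tau$ fixes zero, one or two vertices of the cycle. The case $n=2$, $\tau=\mathrm{id}$ is the $q$-Onsager algebra.

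Theorem \ref{thm:A} is deduced from the following comparison. Here $R$ is the polynomial ring underlying the Soergel bimodules.

\begin{itheorem}[Theorem \ref{thm:compare}]
Fix a weight and integers $l,M$. Consider the products of at most $l$ generating $1$-morphisms starting at this weight. In degrees $\le M$, their algebra of $2$-morphisms modulo bubbles of positive degree agrees with an algebra of morphisms between self-dual singular Soergel bimodules, taken modulo $R_+$, for an affine Weyl group of type $\mathrm B$, $\mathrm C$ or $\mathrm D$.
\end{itheorem}

The Hodge theory of Elias and Williamson \cite{EW} then supplies the required positivity. The fullness theorem of \cite{BSWW} is proved by adding vertices at the ends of the Dynkin diagram, and a cycle has no ends. We count lattice paths instead. The same count reduces each difficult relation of $\UU$ to one matrix entry. We use all three affine types, and one bimodule which is not of Bott--Samelson form, in order to reach every weight.

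Several ideas are borrowed. The action on partial flag varieties follows \cite{KL,BSWW}, and an action of the rank one category on Soergel bimodules of type D was constructed by Bodish, Brundan and Elias \cite{BBE}. The passage from positively graded morphism spaces to canonical bases is Webster's \cite{Web}. Our path count is a variant of the arguments of Deodhar and Libedinsky \cite{De,Lib}, and its large rank limit is in the spirit of McGerty \cite{McG}.

On the level of algebras, positive bases have been constructed from flag varieties in finite type AIII \cite{LW} and from affine flag varieties of types C and D \cite{FLLLW,CF}. The positivity in Corollary \ref{cor:pos} overlaps with those results. What is new here is the statement about $\UU$. Actions of $\UU$ in type AIII on modules over Brauer-type categories are the subject of \cite{GRS,BSW}.

\subsection{Structure of the paper}

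Sections \ref{sec:prelim} and \ref{sec:2cat} recall what we use about $\dU$ and $\UU$. Section \ref{sec:soergel} constructs the bimodules and the generating maps. In Section \ref{sec:low} we compute their morphisms in bounded degrees and verify the relations. The main theorems are proved in Section \ref{sec:cb}.

\subsection{Future developments}

We do not settle the comparison of the two bases for all quasi-split types. Our model needs a path or a cycle whose orientation is reversed by $\tau$. It does not apply to diagrams with a branch point, to split type $A_r$ with $r\ge2$, or to the half-turn of a cycle.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Let $\Bbbk$ be an algebraically closed field of characteristic zero and put $\cA=\Z[q,q^{-1}]$. We write $\Hom^\bullet=\bigoplus_d\Hom^d$ and $\dim_qM=\sum_dq^d\dim M^d$.

Fix $n\ge2$ and let $\mathbb V$ be $\Z$ or $\hf+\Z$. The cyclic quiver has vertex set $\tilde I=\mathbb V/n\Z$, arrows $i\to i+1$, and involution $\tau i=-i$. Put $r_{ij}=\#(i\to j)-\delta_{ij}$ and $\vs_i=r_{i,\tau i}$. If $(a_{ij})$ is the Cartan matrix, then
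\begin{equation}\label{eq:r}
r_{ij}=r_{\tau j,\tau i},\qquad a_{ij}=-r_{ij}-r_{ji}.
\end{equation}
Fix a $\tau$-stable subset $I=I_1\sqcup I_0\sqcup I_{-1}$ of $\tilde I$, where $I_0$ is its set of fixed points and $I_{-1}=\tau I_1$.

\subsection{The $\imath$canonical basis}

Choose a root datum for $I$ to which $\tau$ extends, with weight lattice $X$, linearly independent simple roots $\alpha_i$, and linearly independent simple coroots $h_i$. Put $X^\imath=X/(1+\tau)X$. For $\lambda\in X^\imath$ with lift $\hat\lambda$, put $\lambda_i=(h_i-h_{\tau i})(\hat\lambda)$.

The algebra $\dU$ is the modified form of the coideal subalgebra with generators $b_i=F_i+q^{\vs_i}E_{\tau i}K_i^{-1}$. For a word $\bk=(k_l,\dots,k_1)$ in $I$, put $b_\bk=b_{k_l}\cdots b_{k_1}$. The elements $b_\bk1_\lambda$ span $\dU$ over $\mathbb Q(q)$ and are fixed by its bar involution. The integral form ${}_\cA\dU$ is generated by the $\imath$divided powers.

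Let $\mathbf B$ be Lusztig's canonical basis. Let $v_\Lambda$ be the highest weight vector of the integrable simple module $L(\Lambda)$.

\begin{thm}[{\cite[\S\S6--7]{BW}}]\label{thm:BW}
For each $\lambda$, the module ${}_\cA\dU1_\lambda$ has a bar-invariant $\cA$-basis $\{C_b\}_{b\in\mathbf B}$, the $\imath$canonical basis, such that for each $b$ and all sufficiently dominant lifts $\Lambda$ of $\lambda$,
\[
C_bv_\Lambda\in bv_\Lambda+\sum_{\hgt b'<\hgt b}q^{-1}\Z[q^{-1}]\,b'v_\Lambda .
\]
\end{thm}

The bilinear form on $\dU1_\lambda$ is $(x,y)=\lim_{\Lambda\to\infty}(xv_\Lambda,yv_\Lambda)$, the limit being taken in $\mathbb Q((q^{-1}))$. The next lemma is Lusztig's standard argument.

\begin{lemma}\label{lem:sign}
\begin{enumerate}
\item If $x\in{}_\cA\dU1_\lambda$ is bar-invariant and $(x,x)\in1+q^{-1}\Z[[q^{-1}]]$, then $x=\pm C_b$ for some $b$.
\item Each $C_b$ occurs in some $b_\bk1_\lambda$ with a nonzero coefficient in $\N[q,q^{-1}]$.
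\end{enumerate}
\end{lemma}

\begin{proof}
The canonical basis of $L(\Lambda)$ is almost orthonormal \cite[19.3.3]{Lu}, so $(C_b,C_{b'})\in\delta_{bb'}+q^{-1}\Z[[q^{-1}]]$. Write $x=\sum c_bC_b$ and let $d\ge0$ be the largest degree of a $c_b$. The coefficient of $q^{2d}$ in $(x,x)$ is the sum of the squares of the coefficients of $q^d$ in the $c_b$. This gives (a).

For $\bk$ of length $\hgt b$, apply $b_\bk$ to $v_\Lambda$ and compare terms of greatest height. The coefficient of $C_b$ in $b_\bk1_\lambda$ equals that of $b$ in $F_{k_l}\cdots F_{k_1}$. It lies in $\N[q,q^{-1}]$ by \cite[14.4.13]{Lu}, and is nonzero for some $\bk$.
\end{proof}

\section{The coideal $2$-category}\label{sec:2cat}

\subsection{Generators and relations}

We recall the $2$-category $\UU$ from \cite[\S1]{BWW}. Its object set is $X^\imath$ and its generating $1$-morphisms are $B_i1_\lambda:\lambda\to\lambda-\alpha_i$. There is a dot on each $B_i$, of degree $2$. Dots on consecutive strands are written $x,y,z$ from left to right. There are crossings $\psi_{ij}:B_iB_j\to B_jB_i$ of degree $-a_{ij}$. There are caps and cups
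\[
\epsilon_i:B_{\tau i}B_i1_\lambda\to1_\lambda,\qquad \eta_i:1_\lambda\to B_{\tau i}B_i1_\lambda,
\]
both of degree $1+\vs_i-\lambda_i$. For $i\ne\tau i$ the remaining generators are the coefficients of a polynomial $\mathsf F_i(u)\in\End^\bullet(1_\lambda)[u]$ of degree at most $\vs_i-\lambda_i$. For $i=\tau i$ put $\mathsf F_i(u)=-1/(2u)$. The bubble series is
\[
\mathsf O_i(u)=\zeta_i(\lambda)^{-1}\big(\mathsf F_i(u)+\epsilon_i\,(u-y)^{-1}\,\eta_i\big).
\]
We index a bubble by its right strand. Of the scalars $\zeta_i(\lambda)\in\Bbbk^\times$ we use only the following properties, which are immediate from their definition in \cite{BWW}:
\begin{align}
\zeta_i(\lambda)&=-\hf(-1)^{h_i(\hat\lambda)}\quad\text{if }i=\tau i,\label{Z0}\\
\zeta_i(\lambda-\alpha_j)&=(-1)^{\#(j\to i)+\#(\tau i\to j)}\zeta_i(\lambda),\label{Z1}\\
\zeta_i(\lambda)\zeta_{\tau i}(\lambda-\alpha_i)&=-(-1)^{\vs_i+\lambda_i}2^{-a_{i,\tau i}}.\label{Z2}
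\end{align}

Put $Q_{ij}(x,y)=(-1)^{\delta_{i,\tau j}}(x-y)^{r_{ij}}(y-x)^{r_{ji}}$ for $i\ne j$, and $Q_{ii}=0$. For $\phi:B_{\tau i}B_j\to B_jB_{\tau i}$ put
\[
\rot\phi=(1\otimes1\otimes\epsilon_i)(1\otimes\phi\otimes1)(\eta_{\tau i}\otimes1\otimes1):B_jB_i\to B_iB_j .
\]
The relations are as follows.
\begin{itemize}
\item[(R1)] $\mathsf O_i(u)$ has leading term $u^{\vs_i-\lambda_i}$, and $\mathsf O_{\tau i}(u)\mathsf O_i(-u)=(-1)^{\vs_i-\lambda_i}u^{-a_{i,\tau i}}$.
\item[(R2)] $\mathsf O_i(u)\otimes1_{B_j}=(u-x)^{a_{ij}}(u+x)^{-a_{\tau i,j}}\,\big(1_{B_j}\otimes\mathsf O_i(u)\big)$.
\item[(R3)] The zigzag identities hold, $(x+y)\eta_i=0$, and $\epsilon_i(x+y)=0$.
\item[(R4)] $\psi_{ij}x-y\psi_{ij}=\delta_{ij}-\delta_{i,\tau j}\eta_i\epsilon_j=x\psi_{ij}-\psi_{ij}y$.
\item[(R5)] $\psi_{ji}=\rot\psi_{\tau i,j}$.
\item[(R6)] $(1\otimes\epsilon_{\tau i})(\psi_{ii}\otimes1)(1\otimes\eta_{\tau i})$ is the coefficient of $u^{-1}$ in $(u+x)^{-1}\otimes\mathsf F_{\tau i}(u)$.
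\item[(R7)] $\psi_{ji}\psi_{ij}=Q_{ij}(x,y)+\cdots$.
\item[(R8)] The two braid-like products of three crossings on $B_iB_jB_k$ differ by
\[
\delta_{ik}\,\frac{Q_{ij}(x,y)-Q_{ij}(z,y)}{x-z}+\cdots.
\]
\end{itemize}
The omitted terms in (R7) and (R8) are explicit combinations of dotted diagrams without crossings, each having a cup that joins two upper endpoints. Their exact form will not matter. The signs of the exponents in (R2) are those forced by (R1) and the grading. Given (R3), relation (R5) is equivalent to the rules for sliding a strand past a cup or a cap.

\subsection{Non-degeneracy and the Grothendieck ring}\label{ss:match}

A \emph{matching} $D$ of $\bk=(k_l,\dots,k_1)$ is a partition of $\{1,\dots,l\}$ into arcs $s<s'$ with $k_{s'}=\tau k_s$. Let $\cro D$ be the number of crossing pairs of arcs.

We define a diagram $X_D:1_\lambda\to B_\bk1_\lambda$ with $\cro D$ crossings recursively. Take the arc $(s,s')$ with $s'$ minimal, and let $D'$ be the rest of $D$. Insert a cup into $X_{D'}$ at position $s$, and cross its left end over the next $s'-s-1$ strands. With $i=k_s$ and $\lambda'=\lambda-\alpha_{k_1}-\dots-\alpha_{k_{s-1}}$, we have
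\begin{equation}\label{eq:deg}
\deg X_D=\deg X_{D'}+(1+\vs_i-\lambda'_i)-\sum_{s<p<s'}a_{\tau i,k_p}.
\end{equation}
A \emph{dotted matching} is an $X_D$ multiplied by a monomial in the dots at the right ends $s$ of its arcs. The generating function for their degrees is
\[
Z_\bk=(1-q^2)^{-l/2}\sum_Dq^{\deg X_D}.
\]
By (R3), \emph{bending} identifies $\Hom^\bullet(B_\bj1_\lambda,B_\bk1_\lambda)$ with $\Hom^\bullet(1_\lambda,B_{\bj^*}B_\bk1_\lambda)$ up to a shift. Here $\bj^*$ is $\bj$ reversed, with $\tau$ applied to each letter.

Let $\Bub$ be the commutative algebra generated by the coefficients of the $\mathsf O_i(u)$ at $\lambda$, subject only to (R1). It is positively graded with $\Bub^0=\Bbbk$, and it acts in the rightmost region of a diagram.

\begin{thm}[{\cite[\S\S5--6]{BWW}}]\label{thm:BWW}
\begin{enumerate}
\item The $\Bub$-module $\Hom^\bullet(1_\lambda,B_\bk1_\lambda)$ is free on the dotted matchings.
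\item The graded rank of $\Hom^\bullet(B_\bj1_\lambda,B_\bk1_\lambda)$ over $\Bub$, evaluated at $q^{-1}$, equals $(b_\bj1_\lambda,b_\bk1_\lambda)$.
\item There is a ring isomorphism $K_0(\dUU)\cong{}_\cA\dU$ with $[B_i1_\lambda]\mapsto b_i1_\lambda$.
\end{enumerate}
\end{thm}

We call an indecomposable $1$-morphism \emph{self-dual} if its class is bar-invariant. By Krull--Schmidt, this is the same as being fixed by a duality which reverses shifts and fixes all $B_\bk1_\lambda$.

\section{Soergel bimodules and lattice paths}\label{sec:soergel}

\subsection{Singular Soergel bimodules}

Let $W$ be an affine Weyl group, let $V$ be its Kac--Moody realization, and let $R=S(V)$ with $V$ in degree $2$. For a finite standard parabolic subgroup $W_J$, write $R^J$ for its invariants. Singular Soergel bimodules are sums of shifts of summands of tensor products of the $(R^{J'},R^J)$-bimodules $R^K$ with $K\subset J\cap J'$.

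\begin{thm}[{\cite{Soe,Wil,EW}}]\label{thm:EW}
Up to shift, the indecomposable singular Soergel $(R^J,R)$-bimodules are bimodules $S_w$ indexed by $w\in W_J\backslash W$. They can be normalized so that $\Hom^\bullet_R(S_w,R)\cong S_w$. Then $\Hom^d(S_w,S_{w'})=0$ for $d<0$, and $\Hom^0(S_w,S_{w'})=\delta_{ww'}\Bbbk$.
\end{thm}

For $J=\emptyset$ the last assertion is Soergel's conjecture \cite{EW}. The general case follows because $R\otimes_{R^J}-$ is faithful and, after a uniform shift, takes the $S_w$ to distinct self-dual indecomposable Soergel bimodules \cite[\S7]{Wil}. The realization is defined over $\mathbb Q$, so the statement holds over any field of characteristic zero.

\subsection{Configurations}

Put $\mathbb S=\mathbb V+\hf$ and call the elements of $\mathbb S/n\Z$ \emph{sites}. Each of the two \emph{mirrors} $0,n/2\in\mathbb R/n\Z$ is either a vertex or a site. We declare zero, one or both of the mirrors to be \emph{reflecting}. A site which is a non-reflecting mirror is called \emph{special}.

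Let $t_1,\dots,t_m$ be the coordinates on $\mathbb R^m$. Let $W$ be generated by the reflections in the walls $t_a\pm t_b\in n\Z$ for $a\neq b$, and in the walls $t_a\in\mu$ for each reflecting mirror $\mu$. For $m\ge4$ it has affine type D, B or C. Its Kac--Moody realization is the space $V$ of functions spanned by $t_1,\dots,t_m$, by $\hf\sum t_a^2$, and by the constant function $1$. We denote the last of these by $\hbar$ when it is viewed as a variable of $R$.

A \emph{configuration} is a point $\bv\in\mathbb S^m$. The indices $a$ are \emph{particles}. A \emph{move} is a pair $(a,\pm)$, and its site at $\bv$ is the class of $\pm v_a$. The \emph{size} of $\bv$ is the largest $N$ such that every site carries moves of at least $N$ particles. We only consider configurations of size at least $4$.

A move at the site $i-\hf$ defines a \emph{step of colour $i$}, from $\bv$ to $\bv\pm e_a$. Its \emph{dot} is
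\[
y=\pm(t_a-v_a\hbar)-\hf\hbar\in V .
\]
If the vertex $i$ is a reflecting mirror, we also allow one \emph{idle} step of colour $i$, from $\bv$ to $\bv$, with dot $0$. We identify steps with their dots. Write $D_i(\bv)$ for the set of steps of colour $i$ from $\bv$, and $\bv+y$ for the endpoint of $y$. The elements of $D_i(\bv)$ are distinct modulo $\hbar$. The reverse of $y$ is the step $-y$, of colour $\tau i$. The function $L_\bv=\hf\sum(t_a-v_a)^2\in V$ determines $\bv$ and satisfies
\begin{equation}\label{eq:L}
L_{\bv+y}=L_\bv-y .
\end{equation}

Put $\Pi_i^\bv(u)=\prod_{y\in D_i(\bv)}(u-y)$. Put $P_i^\bv=\Pi_i^\bv/(u+\hf\hbar)$ if $i-\hf$ is special, and $P_i^\bv=\Pi_i^\bv$ otherwise. Let $N_i$ be the degree of $P_i^\bv$ in $u$. A non-idle step $y$ of colour $j$ removes $y$ from $D_j$ and $-y-\hbar$ from $D_{\tau j+1}$. It adds $y-\hbar$ to $D_{j+1}$ and $-y$ to $D_{\tau j}$. So for every step of colour $j$, idle or not,
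\begin{equation}\label{eq:P}
\frac{P_k^{\bv+y}(u)}{P_k^\bv(u)}=\frac{(u+y)^{\delta_{\tau j,k}}(u-y+\hbar)^{\#(j\to k)}}{(u-y)^{\delta_{jk}}(u+y+\hbar)^{\#(\tau j\to k)}}\equiv\frac{(u-y)^{r_{jk}}}{(u+y)^{r_{\tau j,k}}}\pmod\hbar .
\end{equation}

Say that $\bv$ \emph{has weight} $\lambda$ if $N_i-N_{\tau i}=\lambda_i$ for all $i\in I$, and $N_i\equiv h_i(\hat\lambda)\pmod2$ for all $i\in I_0$. By \eqref{eq:r} and \eqref{eq:P}, a step of colour $j\in I$ changes the weight from $\lambda$ to $\lambda-\alpha_j$.

\begin{lemma}\label{lem:weights}
For all $\lambda$ and $N$ there are a choice of reflecting mirrors, an integer $m$, and a configuration of weight $\lambda$ and size at least $N$.
\end{lemma}

\begin{proof}
The number $d_\sigma$ of moves at a site $\sigma$ can be prescribed freely, subject to $d_\sigma=d_{-\sigma}$ and to $d_\sigma$ being even at a mirror. Put $d'_\sigma=d_\sigma-1$ if $\sigma$ is special, and $d'_\sigma=d_\sigma$ otherwise. For $i\ne\tau i$ we have $N_i-N_{\tau i}=d'_{i-1/2}-d'_{i+1/2}$. Choose large integers $d'_\sigma$, $0\le\sigma\le n/2$, with the required differences. Declare a mirror site reflecting exactly when its $d'_\sigma$ is even. At a mirror vertex $i$ the idle step adds $1$ to $N_i$, so one of the two choices gives the required parity.
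\end{proof}

\subsection{The bimodules}

For a $W$-orbit $\cO$ of configurations, let $R_\cO$ be the ring of $W$-equivariant maps $\cO\to R$. Evaluation at $\bv\in\cO$ identifies it with $R^{W_\bv}$. The stabilizer $W_\bv$ has one factor for each pair of sites $\pm\sigma$. That factor has type B if $\sigma$ is a reflecting mirror, type D if $\sigma$ is special, and type A otherwise. So $R_\cO$ is generated by $\hbar$, $L$, the coefficients of all $\Pi_k$, and a \emph{Pfaffian} for each special site. The Pfaffian is, up to sign, the product of $t_a-v_a\hbar$ over the particles at that site.

The non-idle steps of colour $i$ starting in $\cO$ form one $W$-orbit. All steps of colour $i$ from $\cO$ end in a single orbit $\cO'$. If $i$ is not a reflecting mirror, let $C_i$ be the ring of all equivariant $R$-valued functions on these steps. If $i$ is a reflecting mirror, let $C_i$ be the subring generated by $R_\cO$ and the dot $y$.

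\begin{lemma}\label{lem:C}
\begin{enumerate}
\item $C_i$ is a singular Soergel $(R_{\cO'},R_\cO)$-bimodule. Reversing steps identifies it with the ring $C_{\tau i}$ attached to $\cO'$.
\item $C_i$ is free of rank $|D_i|$ over $R_\cO$. The map
\[
\tr(f)(\bv)=\sum_{y\in D_i(\bv)}f(y)\big/(P_i^\bv)'(y)
\]
is a Frobenius form of degree $-2(N_i-1)$.
\item $C_i$ is generated over $R_\cO$ by $y$ and, if $i-\hf$ is special, the Pfaffian of that site at the end of the step.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $i$ is not a reflecting mirror. The numbers $v_a\pm v_b$ are integers, so no wall separates $\bv$ strictly from $\bv+y$. The step therefore lies in a closed alcove, and $C_i\cong R^{W_\bv\cap W_{\bv+y}}$ is a generating bimodule. Parts (b) and (c) are the standard facts about the inclusions of Weyl groups $A_{d-1}\subset A_d$, $B_{d-1}\subset B_d$ and $D_{d-1}\subset D_d$. The form $\tr$ is a multiple of the Demazure operator.

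Now let $i$ be a reflecting mirror. Then $\cO'=\cO$ and $C_i=R_\cO[y]/(P_i(y))$, which gives (b) and (c). The step does not change the Pfaffians. By \eqref{eq:L} and \eqref{eq:P}, the other generators of $R_{\cO'}$ lie in $C_i$, since the denominator in \eqref{eq:P} is monic and the division is exact. Hence $C_i$ is a bimodule and is stable under reversal.

Let $W_J=W_\bv$, let $W_K$ be the stabilizer of a non-idle step $\xi$, and let $\rho$ be the reflection in the wall crossed by $\xi$. The midpoint of $\xi$ has stabilizer $W_K\times\langle\rho\rangle$. So
\[
\tilde C=R^K\otimes_{R^{K\cup\{\rho\}}}R^K\cong R^K[y]/(y(y-\xi))
\]
is a singular Soergel $(R^J,R^J)$-bimodule. It is a ring of functions on pairs $(\xi,y)$ with $y\in\{\xi,0\}$, and it contains $C_i$ compatibly with both actions. Its Frobenius form over $R^J$ is
\[
f\mapsto\sum_{\xi\ne0}\big(f(\xi,\xi)-f(\xi,0)\big)\big/P_i'(\xi).
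\]
This restricts to $\tr$ on $C_i$, because $\sum_{y\in D_i}1/P_i'(y)=0$. Thus $\tilde C=C_i\oplus C_i^\perp$ as $C_i$-modules, and hence as bimodules.
\end{proof}

Shift the grading of $C_i$ so that $1$ has degree $-(N_i-1)$. Fix a base configuration $\bo$, in the closure of the fundamental alcove, with orbit $\cO$. Define
\[
\BB_\bk=C_{k_l}\otimes\cdots\otimes C_{k_1}\otimes_{R_\cO}R,
\]
where $R_\cO\to R$ is evaluation at $\bo$. By Lemma \ref{lem:C} this is a singular Soergel bimodule, and $\Hom_R^\bullet(\BB_\bk,R)\cong\BB_\bk$.

We view $\BB_\bk$ as a ring of $R$-valued functions on the \emph{paths} $(y_l,\dots,y_1)$ from $\bo$ with colours $\bk$. The step $y_1$ is taken first. By Lagrange interpolation and a comparison of ranks, $\BB_\bk\otimes_RR_{(\hbar)}$ is the ring of all $R_{(\hbar)}$-valued functions on paths. So an $R$-linear map $\BB_\bj\to\BB_\bk$ has a matrix indexed by paths, and its entries can be reduced modulo $\hbar$.

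Let $\HH(\bj,\bk)$ be the graded $R$-module of $R$-linear maps $\BB_\bj\to\BB_\bk$ which commute with the sum of the dots. By \eqref{eq:L}, these are the maps whose matrices connect only paths with the same endpoint. Hence $\HH(\bj,\bk)$ is the space of bimodule maps if $\bj$ and $\bk$ lead to the same orbit, and is zero otherwise. In particular $\HH(\emptyset,\bk)$ consists of the elements of $\BB_\bk$ supported on closed paths.

\subsection{The generating maps}

Put $\gamma_{ij}=(-1)^{r_{ij}}$, except that $\gamma_{i,\tau i}=-(-1)^{r_{i,\tau i}}$ for $i\in I_{-1}$. Then
\begin{equation}\label{eq:gamma}
\gamma_{ii}=-1,\qquad\gamma_{ij}=\gamma_{\tau j,\tau i},\qquad\gamma_{ij}\gamma_{ji}=(-1)^{a_{ij}+\delta_{i,\tau j}}\quad(i\ne j).
\end{equation}
The sign $\chi_i(j)=\gamma_{ji}\gamma_{\tau i,j}$ is unchanged by $j\mapsto\tau j$. So it defines a character $\chi_i$ of $\Z I/\langle j+\tau j\rangle$. Put $\kappa_i(\nu)=\kappa_i(0)\chi_i(\nu)$, where the scalars $\kappa_i(0)\in\Bbbk^\times$ will be chosen later.

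Consider a place in a word, and let $\nu$ be the class of the sum of the letters to its right. Let $\bv$ range over the orbit reached there. A dot acts by multiplication by the corresponding function. Caps and cups are given by
\begin{equation}\label{eq:cup}
\epsilon_i(f)(\bv)=\sum_{y\in D_i(\bv)}\frac{\kappa_i(\nu)f(-y,y)}{(P_i^\bv)'(y)},\qquad
\eta_i(1)(x,y)=\delta_{x,-y}\frac{(P_{\tau i}^{\bv+y})'(-y)}{\kappa_{\tau i}(\nu+i)} .
\end{equation}
Up to scalars these are the trace and Casimir maps of Lemma \ref{lem:C}. They are bimodule maps and satisfy (R3).

Crossings are defined in four cases. Write $\partial f=(f(x,y)-f(y,x))/(x-y)$.
\begin{itemize}
\item[(i)] If $j\ne i,\tau i$, put $(\psi_{ij}f)(x,y)=\gamma_{ij}(x-y+\hbar)^{r_{ij}}f(y,x)$.
\item[(ii)] If $i\ne\tau i$, put $\psi_{ii}=\partial$.
\item[(iii)] If $i\ne\tau i$, put $\psi_{\tau i,i}=\rot\psi_{\tau i,\tau i}$.
\item[(iv)] If $i=\tau i$, write $P=P_i^\bv$ and $P^y(u)=P(u)+2y\,\frac{P(u)-P(y)}{u-y}$. Then $C_i\otimes C_i$ is the quotient of a polynomial ring in $x,y$ by $(P(y),P^y(x))$. For a polynomial $f$, let $g(u)$ be the polynomial part of $f(-u,u)/P(u)$, and put
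\[
\psi_{ii}f=\partial f+\frac{P^y(x)-P^y(-y)}{x+y}\,g(-y).
\]
\end{itemize}

\begin{lemma}\label{lem:gens}
These formulas define bimodule maps satisfying \textup{(R4)}, and all generators have the degrees they have in $\UU$. On a path $(x,y)$ which moves two different particles,
\begin{equation}\label{eq:generic}
(\psi_{ij}f)(x,y)\equiv\gamma_{ij}(x-y)^{r_{ij}}f(y,x)+\delta_{ij}\frac{f(x,y)}{x-y}\pmod\hbar .
\end{equation}
For such a path, $\psi_{ji}$ and $\rot\psi_{\tau i,j}$ have the same entry from $(y,x)$ to $(x,y)$ modulo $\hbar$.
\end{lemma}

\begin{proof}
In cases (i) and (ii), the two steps of a path can be interchanged without changing its endpoint, unless one particle moves twice in the same direction. In that event $j=i+1$ and $x=y-\hbar$, so the factor in (i) vanishes. Thus the formulas make sense on functions.

In these two cases $C_i\otimes C_j$ is generated by the two dots and the rings attached to the two ends of the path. Indeed, by Lemma \ref{lem:C}(c) we need only consider the Pfaffian at the middle of the path, for a special site left by the first step. Up to sign it equals the Pfaffian at the end if $i\neq j$, and $x+\hf\hbar$ times that Pfaffian if $i=j$. The formulas are linear over the two end rings and preserve polynomials in the dots. So they define bimodule maps, and (R4) is clear. Given (R3), the rotation of (R4) is again (R4). This settles case (iii).

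In case (iv), first let the roots of $P$ be independent variables, and put $h(u)=f(-u,u)$. At a zero $(x,y)$ of the ideal with $x\ne-y$, the value of $\psi_{ii}f$ is that of $\partial f$, and $(y,x)$ is also a zero. At a zero $(-y,y)$ the value is
\[
\frac{P(-y)\,(h/P-g)(-y)-h(y)}{2y},
\]
and $h/P-g$ depends only on the values of $h$ at the roots of $P$. The quotient ring is free over the ring of the roots, so it embeds in the functions on the zeros. Hence $\psi_{ii}$ preserves the ideal, and this persists under specialization.

The polynomial part of $uh/P$ is $ug+\operatorname{Res}(h/P)$. Also $\chi_i(i)=1$, so
\[
\eta_i\epsilon_if=\frac{P^y(x)-P^y(-y)}{x+y}\operatorname{Res}(h/P).
\]
With the Leibniz rule for $\partial$, this gives (R4). By (R4) the map $\psi_{ii}$ commutes with $x+y$, so it is a bimodule map.

By \eqref{eq:P}, a step of colour $j$ increases $N_k$ by $r_{jk}-r_{\tau j,k}$. So a cup or cap has degree $(N_{\tau i}+1+\vs_i)-N_i=1+\vs_i-\lambda_i$. A crossing has degree $2r_{ij}-(r_{ij}-r_{\tau i,j})+(r_{ji}-r_{\tau j,i})=-a_{ij}$.

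Formula \eqref{eq:generic} is clear except in case (iii). Whenever it holds for $\psi_{\tau i,j}$, the entry of $\rot\psi_{\tau i,j}$ from $(y,x)$ to $(x,y)$ is, modulo $\hbar$,
\[
\frac{\kappa_i(\nu)}{(P_i^\bv)'(x)}\cdot\gamma_{\tau i,j}(x+y)^{r_{\tau i,j}}\cdot\frac{(P_i^{\bv+y})'(x)}{\kappa_i(\nu+j)}=\gamma_{ji}(x-y)^{r_{ji}} .
\]
Here we used \eqref{eq:P} and the definition of $\chi_i$. Take $j=\tau i$. Since (R4) excludes all other entries at $(x,y)$, we get \eqref{eq:generic} in case (iii). The same display then proves the last assertion for all $i,j$.
\end{proof}

\section{Morphisms of bounded degree}\label{sec:low}

Fix $\lambda$, $l$ and $M$. In this section $\bo$ has weight $\lambda$ and size at least $N$, where $N$ is large in terms of $\lambda,l,M$. We write $O(1)$ for a quantity bounded in terms of $\lambda$ and $l$.

\subsection{Counting closed paths}

\begin{lemma}\label{lem:bound}
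Let $\bk$ have length at most $l$. For $d\le M$, the coefficient of $q^d$ in $\dim_q\HH(\emptyset,\bk)$ is at most that in $Z_\bk\dim_qR$.
\end{lemma}

\begin{proof}
\emph{Step 1. A filtration.}
Choose a total order on each set $D_i(\bv)$. Call two of its elements \emph{linked} unless they are the two opposite moves of one particle at a special site. Each element is linked to $N_i-1$ others. Let $c(y)$ be the number of earlier elements linked to $y$, and let $\theta(y)$ be the product of the differences $y-y'$ over them. These differences are pairwise coprime.

An element of $C_i$ takes congruent values at linked $y,y'$ modulo $y-y'$. Indeed, either it is a polynomial in $y$, or the two steps are exchanged by the reflection with root $y-y'$. So if $g\in C_i\otimes_{R_\cO}R$, viewed as a function on $D_i(\bv)$, vanishes before $y$, then $\theta(y)$ divides $g(y)$.

Order paths lexicographically, comparing first steps first. We claim that if $f\in\BB_\bk$ vanishes before the path $\pi=(y_s)_s$, then $\prod_s\theta(y_s)$ divides $f(\pi)$. Write $\pi=(y,\pi')$ and $f=\sum_pg_p\otimes f_p$, where $(g_p)$ is a basis of the leftmost factor $C_i$. The $g_p$ are linearly independent as functions on each $D_i(\bv)$, so every $f_p$ vanishes before $\pi'$. By induction all $f_p(\pi')$ are divisible by the product belonging to $\pi'$. Divide by that product and apply the previous paragraph. The claim follows, and it gives
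\begin{equation}\label{eq:sum}
\dim_q\HH(\emptyset,\bk)\le\dim_qR\cdot\sum_{\pi\text{ closed}}\ \prod_sq^{\,2c(y_s)-(N_{k_s}-1)} .
\end{equation}
Here $N_{k_s}$ is taken just before step $s$. It depends only on $\bo$ and the word.

\emph{Step 2. The choice of order.}
The \emph{displacement} of a move $(a,\pm)$ at $\bv$ is $\ell=\pm(v_a-o_a)$. Call the step \emph{outward} if $\ell\ge0$ and \emph{inward} if $\ell<0$. Order $D_i(\bv)$ by decreasing $\ell$, with the idle step between $\ell=0$ and $\ell=-1$. Among the moves with $\ell=0$, let the first $N-l$ belong to different particles.

In a closed path, the inward steps of colour $\tau i$ are in bijection with the outward steps of colour $i$. Hence
\[
\Sigma=\sum_{s\text{ inward}}(N_{k_s}-1)-\sum_{s\text{ outward}}(N_{k_s}-1)
\]
is $O(1)$. For an inward step, $N_i-1-c(y)$ is the number of later elements, which is at most $l$. An idle step contributes at least $N-O(1)$ to the exponent in \eqref{eq:sum}. So we may discard paths with an idle step. We may also discard paths using a move with $\ell=0$ other than the first $N-l$. For the remaining outward steps, $c(y)$ is the number of earlier elements.

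Record a configuration by the number of moves of each displacement $\ell>0$ at each site. Call these moves \emph{items}, and add infinitely many items of displacement $0$ at each site. Order the items at a site by decreasing displacement. On the span of such records over $\Z((q))$, define two families of operators.
\begin{itemize}
\item $f_i$ is the sum over all items at $i-\hf$. It moves the item to $i+\hf$ and raises its displacement, with weight $q^{2p}$, where $p$ is the number of earlier items at $i-\hf$.
\item $e_i$ is the sum over the items with $\ell>0$ at $i+\hf$. It moves the item to $i-\hf$ and lowers its displacement, with weight $q^{-2p}$, where $p$ is the number of earlier items at $i+\hf$.
\end{itemize}
These operators do not depend on how ties are broken. Outward steps of colour $i$ are counted by $f_i$, and inward steps of colour $\tau i$ by $e_i$. Fix which steps are inward. The corresponding part of the sum in \eqref{eq:sum} is $q^\Sigma$ times the diagonal coefficient, at the empty record, of a word in the $e_i$ and $f_i$. The error has order at least $N-O(1)$ in $q$.

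\emph{Step 3. A commutation relation.} We claim that
\begin{equation}\label{eq:boson}
e_if_j=q^{2r_{ij}}f_je_i+\delta_{ij}(1-q^2)^{-1}.
\end{equation}
Break ties by labelling the items with distinct positive integers. Suppose $f_j$ moves an item $A$ and $e_i$ moves a different item $A'$. If $j=i+1$, they start at the same site, and removing the earlier one first lowers the position of the other by one. Whichever is earlier, the ratio of the weights in $e_if_j$ and $f_je_i$ is $q^2$. If $j=i$, each item arrives at the starting site of the other, and the same comparison gives $q^{-2}$. In all other cases the ratio is $1$.

The same item can be moved twice only if $i=j$. Merge the items at $i-\hf$ with those of positive displacement at $i+\hf$, in the order they would have if the former were all moved forward. Let $H(A)$ be the number of items before $A$ at $i-\hf$, minus the number before $A$ at $i+\hf$. The diagonal part of $e_if_i-q^{-2}f_ie_i$ is
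\[
\sum_{A\text{ at }i-1/2}q^{2H(A)}-\sum_{A\text{ at }i+1/2}q^{2H(A)-2}.
\]
Along the merged list, $H$ is a walk from $0$ to $+\infty$ with steps $\pm1$. So the sum telescopes to $(1-q^2)^{-1}$, proving \eqref{eq:boson}.

\emph{Step 4. Conclusion.}
Let $s'$ be the first inward step, of colour $\tau i$. Commute its operator $e_i$ to the right, where it kills the empty record. By \eqref{eq:boson} we get one term for each $s<s'$ with $k_s=i$. That term is the word with $s,s'$ deleted, multiplied by $(1-q^2)^{-1}\prod_{s<p<s'}q^{2r_{i,k_p}}$.

Let $\Sigma'$ belong to the shorter word, and let $\lambda'$ be the weight before step $s$. By \eqref{eq:P}, the steps $s$ and $s'$ contribute
\[
1+\vs_i-\lambda'_i+\sum_{s<p<s'}(r_{k_p,\tau i}-r_{i,k_p})
\]
to $\Sigma-\Sigma'$. Each step $p$ between them contributes $r_{\tau i,k_p}-r_{i,k_p}$, and the other steps contribute nothing. Hence
\[
\Sigma-\Sigma'+2\sum_{s<p<s'}r_{i,k_p}=1+\vs_i-\lambda'_i-\sum_{s<p<s'}a_{\tau i,k_p}.
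\]
This is the recursion \eqref{eq:deg}. Summing over all choices of inward steps gives $Z_\bk$.
\end{proof}

\subsection{A basis}

A closed path is \emph{generic of type $D$} if, for each arc of the matching $D$, its two steps move one particle out and back, and different arcs use different particles. On such a path, $y_s+y_{s'}\equiv0\pmod\hbar$ holds exactly when $(s,s')$ is an arc of $D$. Using Lemma \ref{lem:gens}, we regard each dotted matching as an element of $\HH(\emptyset,\bk)$.

\begin{prop}\label{prop:basis}
Let $\bk$ have length at most $l$.
\begin{enumerate}
\item The map from the free $R$-module on the dotted matchings to $\HH(\emptyset,\bk)$ is bijective in degrees $\le M$.
\item An element of $\HH(\emptyset,\bk)$ of degree $\le M$ which vanishes modulo $\hbar$ on all generic closed paths lies in $\hbar\HH(\emptyset,\bk)$.
\end{enumerate}
\end{prop}

\begin{proof}
All values in this proof are taken modulo $\hbar$. Let $\pi$ be generic of type $D$.

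We claim that a diagram $Y$ with $c\le\cro D$ crossings, whose underlying matching is not $D$, vanishes at $\pi$. Choose an arc $(s,s')$ of $Y$ which is not in $D$. Slide a dot along it using (R3) and (R4). This writes $(y_s+y_{s'})Y$ as a combination of diagrams with $c-1$ crossings. Their matchings cannot be $D$, so they vanish at $\pi$ by induction on $c$. Since $y_s+y_{s'}\ne0$ on $\pi$, the claim follows.

Next, $X_D$ does not vanish at $\pi$. To see this, follow the recursive construction of $X_D$. A cup contributes a nonzero factor by \eqref{eq:cup}. At a crossing, the first term of \eqref{eq:generic} contributes a nonzero factor, and the second term vanishes by the claim.

Now suppose that $\sum_Dg_DX_D$ has degree $\le M$ and vanishes on all generic closed paths. Here $g_D$ is a polynomial over $R$ in one dot for each arc. If some $g_D$ is nonzero modulo $\hbar$, choose one with $\cro D$ maximal. Then $g_D$ vanishes on all generic paths of type $D$. Its degree is at most $M+O(1)$, whereas its variables range independently over sets with at least $\lfloor N/l\rfloor$ elements. This is a contradiction for large $N$. So all $g_D$ are divisible by $\hbar$.

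Dividing by powers of $\hbar$ shows that the map in (a) is injective in degrees $\le M$. It is then surjective by Lemma \ref{lem:bound}. Part (b) follows from (a) and the previous paragraph.
\end{proof}

Bending multiplies matrix entries by units of $R_{(\hbar)}$. So, after enlarging $l$ and $M$, the proposition also describes $\HH(\bj,\bk)$ in bounded degrees.

\subsection{The relations}

\begin{prop}\label{prop:rel}
For $N$ large, the scalars $\kappa_i(0)$ and the images of the $\mathsf F_i(u)$ can be chosen so that \textup{(R1)--(R8)} hold modulo $\hbar$ at every orbit reached from $\bo$ in at most $l$ steps.
\end{prop}

\begin{proof}
Relations (R3) and (R4) are already known. We treat the others in order, each for all $l$, and work modulo $\hbar$.

\emph{Step 1. Bubbles.} Put
\[
\Phi_i(u)=\frac{\kappa_i(\nu)}{\kappa_{\tau i}(\nu+i)}\,(-2u)^{\vs_i}\,\frac{P_{\tau i}(-u)}{P_i(u)} .
\]
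By \eqref{eq:cup}, $\epsilon_i(u-y)^{-1}\eta_i=\sum_{y\in D_i}\beta_i(y)/(u-y)$, where $\beta_i(y)$ is the product of the cap and cup coefficients. By \eqref{eq:P}, $\beta_i(y)$ is the residue of $\Phi_i$ at $y$ if $y$ is not idle. For the idle step it is $1$.

Let $i\ne\tau i$. A pole of $P_{\tau i}$ at $0$ occurs only when $i+\hf$ is a mirror, and then $\vs_i=1$ cancels it. So all poles of $\Phi_i$ lie in $D_i$, and we send $\mathsf F_i$ to the polynomial part of $\Phi_i$. If $i=\tau i$, then $\Phi_i$ has no polynomial part. Its residue at $0$ is $\hf$ if there is an idle step and $-\hf$ otherwise. In all cases,
\begin{equation}\label{eq:bubble}
\Phi_i(u)=\mathsf F_i(u)+\sum_{y\in D_i}\frac{\beta_i(y)}{u-y}.
\end{equation}

The leading coefficient of $\Phi_i$ is
\[
\zeta'_i(\nu)=\kappa_i(\nu)\,\kappa_{\tau i}(\nu+i)^{-1}(-2)^{\vs_i}(-1)^{N_{\tau i}}.
\]
For $i=\tau i$ this is \eqref{Z0}. Let $i\neq\tau i$. By \eqref{eq:gamma}, a step of colour $j$ multiplies $\zeta'_i$ by
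\[
\chi_i(j)\chi_{\tau i}(j)(-1)^{r_{j,\tau i}+r_{ij}}
=(-1)^{a_{ij}+a_{\tau i,j}+\delta_{ij}+\delta_{i,\tau j}+r_{j,\tau i}+r_{ij}},
\]
which is the sign in \eqref{Z1}. A step of colour $i$ lowers $N_i$ by $1+\vs_{\tau i}$, so $\zeta'$ also satisfies \eqref{Z2}. Choose the $\kappa_i(0)$ so that $\zeta'_i(0)=\zeta_i(\lambda)$ for $i\in I_1$. Then $\zeta'$ and $\zeta$ agree everywhere, and
\[
\mathsf O_i(u)\mapsto(-1)^{N_{\tau i}}u^{\vs_i}P_{\tau i}(-u)/P_i(u).
\]
Relation (R1) follows at once, and (R2) follows from \eqref{eq:P}.

\emph{Step 2. Reduction to one entry.}
Let $\mathsf D$ be the difference of the two sides of one of (R5)--(R8). Let $\varpi$ be the permutation underlying its diagrams with the most crossings. We claim that $\mathsf D$ intertwines the dots according to $\varpi$.

For (R5) this holds because both sides satisfy (R4). For (R6), (R7) and (R8), let $c=1,2,3$ respectively. By (R3) and (R4), the difference between $\mathsf D$ with a dot below and $\mathsf D$ with the corresponding dot above is a combination of diagrams with fewer than $c$ crossings. Such diagrams can be expanded in the basis of Theorem \ref{thm:BWW}(a) using only the earlier relations. Indeed, a non-reduced diagram with one crossing contains a curl, and one with two crossings contains a curl or a bigon. Bubbles are moved to the right by (R2). Reduced diagrams with the same matching and at most two crossings are isotopic. The expansion is zero, because $\mathsf D=0$ in $\UU$ and the basis is linearly independent over $\Bub$. The earlier relations hold for our bimodule maps, so the claim follows.

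After bending, the claim shows that $\mathsf D$ vanishes on all generic closed paths except possibly those of type $\varpi$. Apply Proposition \ref{prop:basis}(b) with base point in the orbit under consideration. As $R$ is free over $R_\cO$, it now suffices to check the entry from a path moving distinct particles to its permutation by $\varpi$.

\emph{Step 3. The entries.}
For (R5) the entry vanishes by Lemma \ref{lem:gens}. The omitted terms of (R7) and (R8) vanish on paths moving distinct particles. For (R7) with $i\ne j$, equations \eqref{eq:generic} and \eqref{eq:gamma} give
\[
\gamma_{ij}\gamma_{ji}(x-y)^{r_{ji}}(y-x)^{r_{ij}}=Q_{ij}(x,y).
\]
For $i=j$ the two contributions $\pm(x-y)^{-2}$ cancel. For (R8), each braid-like product contributes the same three factors from \eqref{eq:generic}, and no other term reverses three steps.

For (R6), fix a non-idle $x\in D_i$. For $z\in D_{\tau i}$ we have $x+z\ne0$, since $n\ge2$. By (R4), the diagonal entry of $\psi_{ii}$ at the path $(x,-z)$ is
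\[
\frac{1-\delta_{i,\tau i}\,\delta_{x,z}\,\beta_i(x)^{-1}}{x+z}.
\]
So the entry of the curl is
\[
\sum_z\frac{\beta_{\tau i}(z)}{x+z}-\frac{\delta_{i,\tau i}}{2x}=\mathsf F_{\tau i}(-x)-\frac{\delta_{i,\tau i}}{2x},
\]
where we used \eqref{eq:bubble} and $\Phi_{\tau i}(-x)=0$. This equals $\mathsf F_{\tau i}(-x)$ if $i\ne\tau i$, and $0$ if $i=\tau i$, as required.
\end{proof}

\section{Categorification and canonical bases}\label{sec:cb}

\subsection{Comparison with Soergel bimodules}

Fix $\lambda$ and $l$, and put
\[
E=\bigoplus_{\bj,\bk}\Hom^\bullet(B_\bj1_\lambda,B_\bk1_\lambda),\qquad A=\bigoplus_{\bj,\bk}\HH(\bj,\bk).
\]
The sums are over words of length at most $l$, and $1$-morphisms with different targets have no $2$-morphisms between them. Let $\Bub_+$ and $R_+$ be the ideals of elements of positive degree.

\begin{thm}\label{thm:compare}
Given $M\ge0$, let $\bo$ have weight $\lambda$ and sufficiently large size. Then there is a graded linear isomorphism $E/\Bub_+E\cong A/R_+A$ in degrees $\le M$. It matches the idempotents of the words, and it respects every product in which the factors and the result have degree $\le M$.
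\end{thm}

\begin{proof}
Such an $\bo$ exists by Lemma \ref{lem:weights}. By Theorem \ref{thm:BWW}(a) and Proposition \ref{prop:basis}(a), the bent dotted matchings are a basis of each side in degrees $\le M$. This defines the isomorphism.

There are finitely many basis elements in these degrees. The expansions in $E$ of their products, and of the idempotents, follow from finitely many instances of (R1)--(R8). For $\bo$ large enough, all these instances hold modulo $\hbar$ by Proposition \ref{prop:rel}. Finally, $\hbar\in R_+$, and elements of $\Bub_+$ act by elements of $R_+$.
\end{proof}

\subsection{The canonical basis}

\begin{thm}\label{thm:main}
Every indecomposable $1$-morphism of $\dUU$ has a unique self-dual shift. For self-dual indecomposables $\cP,\cP'$ with the same source and target,
\begin{equation}\label{eq:mixed}
\dim_q\Hom^\bullet(\cP,\cP')\in\delta_{[\cP],[\cP']}+q\N[[q]] .
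\end{equation}
Their classes are exactly the elements of the $\imath$canonical basis of ${}_\cA\dU$.
\end{thm}

\begin{proof}
Fix $\lambda$ and $l$. Choose $c\ge0$ with $E^d=0$ for $d<-c$, and apply Theorem \ref{thm:compare} with $M=c$. Then also $A^d=0$ for $d<-c$.

Decompose each $\BB_\bk$ into shifted indecomposables $S_\alpha\langle d_\alpha\rangle$, normalized as in Theorem \ref{thm:EW}. Bimodules attached to different terminal orbits are regarded as non-isomorphic. Since $\BB_\bk$ is self-dual, each graded multiplicity is bar-invariant. In particular $S_\alpha\langle-d_\alpha\rangle$ also occurs, so $2|d_\alpha|\le c$. Hence all maps $S_\alpha\to S_\beta$ of degree $\le0$ lie in degrees $\le c$ of $A$.

Transport the corresponding idempotents to $(E/\Bub_+E)^0$. The kernel of $E^0\to(E/\Bub_+E)^0$ is nilpotent, because $E$ is bounded below. So they lift to orthogonal idempotents of $E^0$ refining those of the words. This gives decompositions
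\[
B_\bk1_\lambda=\bigoplus_\alpha\cP_\alpha\langle d_\alpha\rangle .
\]
The $\Bub$-module $\Hom^\bullet(\cP_\alpha,\cP_\beta)$ is graded free. In degrees $\le0$ its reduction modulo $\Bub_+$ agrees with the reduction of $\Hom^\bullet(S_\alpha,S_\beta)$ modulo $R_+$. By Theorem \ref{thm:EW}, it therefore vanishes in negative degrees. In degree zero it is $\Bbbk$ if $S_\alpha\cong S_\beta$, and zero otherwise. So each $\cP_\alpha$ is indecomposable. If $S_\alpha\cong S_\beta$, lifts of inverse isomorphisms show that $\cP_\alpha\cong\cP_\beta$. Thus the $\cP_\alpha$ satisfy \eqref{eq:mixed} and have bar-invariant multiplicities in the words of length $\le l$.

At most one shift of an indecomposable has a nonzero bar-invariant multiplicity in a given word. So these normalizations agree as $l$ grows. We obtain representatives $\cP$ of all indecomposables with source $\lambda$, up to shift. They satisfy \eqref{eq:mixed}, and their classes form an $\cA$-basis of ${}_\cA\dU1_\lambda$. The antilinear map fixing this basis fixes every $b_\bk1_\lambda$, so it is the bar involution. Hence each $\cP$ is self-dual, and no other shift of it is.

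A bar-invariant class is a combination of the $b_\bk1_\lambda$ with bar-invariant coefficients in $\mathbb Q(q)$. So Theorem \ref{thm:BWW}(b) extends to the $\cP$. With \eqref{eq:mixed} it gives
\[
([\cP],[\cP'])\in\delta_{[\cP],[\cP']}+q^{-1}\N[[q^{-1}]].
\]
By Lemma \ref{lem:sign}(a), the basis $\{[\cP]\}$ agrees with $\{C_b\}$ up to signs. The coefficient of $[\cP]$ in any $b_\bk1_\lambda$ is a multiplicity, so it lies in $\N[q,q^{-1}]$. By Lemma \ref{lem:sign}(b), all the signs are $+$.
\end{proof}

Decomposing products of indecomposables, and using the last display, gives the following.

\begin{cor}\label{cor:pos}
In all quasi-split types \textup{AIII}, finite or affine, and at all weights, the structure constants of the $\imath$canonical basis lie in $\N[q,q^{-1}]$. Moreover $(C_b,C_{b'})\in\delta_{bb'}+q^{-1}\N[[q^{-1}]]$.
\end{cor}

\end{document}
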